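\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pm}{\mathcal{P}_{\mu}}
\newcommand{\cA}{\mathcal{A}}

\title[A Brenier theorem for the multistochastic problem]{A Brenier theorem for the multistochastic Monge--Kantorovich problem: graphs, surfaces, and fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $(3,2)$-Monge--Kantorovich problem asks for a measure of least cost on $\R^3$ with given projections onto the three coordinate planes. Its solutions have been described only in special examples, the principal one being the Sierpi\'nski tetrahedron. We prove a general structure theorem. It applies, in particular, to the cost $xyz$ and to products of arbitrary marginals with continuous densities and finite third moments. The mixed derivatives of the dual potentials are measures. Every solution is the sum of a rectifiable part and a part carried by one graph, which for the cost $xyz$ is $z=\partial^2_{xy}f(x,y)$, where $f$ is a potential. Thus every solution is concentrated on countably many graphs. It is also concentrated on a set of Hausdorff dimension at most $5/2$. We show by examples that both parts can be present for the cost $xyz$, and that for smooth costs with $\partial^3_{xyz}c>0$ no fixed number of graphs suffices.
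\end{abstract}

\maketitle

\section{Introduction}

This paper is about the structure of solutions to the multistochastic transportation problem of Gladkov, Kolesnikov and Zimin \cite{GKZ}. Given probability measures $\mu_{12},\mu_{13},\mu_{23}$ on the coordinate planes of $\R^3$, one minimizes
\begin{equation}\label{primal}
\int c(x_1,x_2,x_3)\,d\pi
\end{equation}
over the measures $\pi$ with these projections. If $\mu_{ij}=\mu_i\otimes\mu_j$, one is optimizing over pairwise independent random variables with given laws. The dual problem is to maximize $\sum_{i<j}\int f_{ij}\,d\mu_{ij}$ under the constraint
\begin{equation}\label{slack}
D(x):=c(x)-f_{12}(x_1,x_2)-f_{13}(x_1,x_3)-f_{23}(x_2,x_3)\ge0 .
\end{equation}

The classical theory with two marginals rests on Brenier's theorem \cite{Br1}: for the quadratic cost the potentials can be taken convex, and the optimal plan is the graph of a gradient. In \eqref{slack} the potentials share variables, and no convexity is available. Let us recall what is known, and where our tools come from.

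1) Explicit solutions.

For $c=x_1x_2x_3$ and Lebesgue projections the solution lies on the Sierpi\'nski tetrahedron $x_3=x_1\oplus x_2$, where $\oplus$ is bitwise addition \cite{GKZ}. It is unique \cite{GKZ2}, and an explicit dual solution satisfies
\begin{equation}\label{formula}
x_3=\partial_1\partial_2 f_{12}(x_1,x_2)\qquad \pi\text{-a.e.}
\end{equation}
Gvozdev and Kolesnikov \cite{GK} recently showed that the same plan is optimal for a class of costs defined by binary expansions. They ask for a description of the solutions for general one-dimensional laws.

2) General solutions.

For the cost $x_1x_2x_3$, cyclical monotonicity shows that solutions are singular \cite{GKZ}. That paper asks whether they lie on graphs, and whether $f_{12}$ is, up to functions of one variable, the distribution function of a nonnegative measure. Its numerical evidence is against nonnegativity. In \cite{GKZ2} dual solutions are shown to exist, but they may be discontinuous for a Lipschitz cost. There is also an example, with only one feasible measure, of a solution that is not a graph. Open Problem 1 of \cite{GKZ2} asks whether solutions are fractal when there are many feasible measures. Open Problem 2 asks for general conditions that imply \eqref{formula}.

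3) Dimension of optimal plans.

With one-dimensional or, more generally, non-overlapping marginals, rectifiability of optimal plans comes from exchanging coordinates between two points of the support \cite{MPW,Pass}; see \cite{BF} for recent bounds. The exchange preserves such marginals. It does not preserve ours.

4) Regularity by duality.

Brenier \cite{Br2} proved that the pressure gradient in his relaxed model of incompressible fluids is a measure by comparing a minimizer with its smooth deformations; see also \cite{AF,San}. We borrow this idea.

\medskip

Our results hold for products of rather general absolutely continuous marginals, and for smooth non-product marginals. The assumptions are listed in Section 2.

In Section 3 we prove that for every dual solution \emph{$\partial_i\partial_jf_{ij}$ is a signed Radon measure}. So the representation of $f_{12}$ proposed in \cite{GKZ} is true once the sign condition is dropped. Let $\varphi_{ij}$ be the density of the absolutely continuous part of this measure.

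Section 4 contains the main result. Write a solution as $\pi=\pi_r+\pi_f$, where $\pi_r$ is concentrated on countably many Lipschitz surfaces and the fractal part $\pi_f$ charges no such surface. We prove that
\[
\partial_i\partial_jc-\varphi_{ij}=
\begin{cases}
0&\pi_f\text{-a.e.},\\
\kappa\,n_in_j&\pi_r\text{-a.e.},
\end{cases}
\qquad i<j,
\]
where $n$ is the unit normal and $\kappa=\kappa(x)\ge0$. A similar alternative was derived in \cite[Section 2]{GKZ2} under the hypothesis that the potentials are $C^2$ and the contact set is a smooth surface. Here nothing is assumed about either. It follows that \eqref{formula}, read as $x_3=\varphi_{12}$, \emph{always holds on the fractal part}. This gives a general answer to Open Problem 2. It also follows that, when $\partial_1\partial_2\partial_3c\ne0$, all solutions are concentrated on one Borel graph together with countably many $C^1$ graphs. We add a one-dimensional criterion for the solution to be unique and given by \eqref{formula}.

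In Section 5 we show that, when $\partial_1\partial_2\partial_3c\ne0$, solutions are concentrated on sets of dimension at most $5/2$. By contrast, the supports of feasible measures can have dimension arbitrarily close to $3$ \cite{DFT}.

In Section 6 we show that the main result cannot be improved to a single graph, or to a purely fractal structure. For $c=x_1x_2x_3$ and suitable product marginals with densities, the unique solution consists of $24$ plane triangles and $13$ Sierpi\'nski tetrahedra. After a small smooth change of the cost and a change of the marginals, any prescribed number of graphs may be needed, over each of the three planes. The questions that we could not settle are collected in Section 7.

\section{Setting. Basic properties.}

Let $X_i\subset\R$ be open sets, $X=X_1\times X_2\times X_3$, and let $\mu_{ij}$ be probability measures on $X_i\times X_j$. We denote by $\Pm$ the set of measures on $X$ with projections $\mu_{ij}$. A \emph{solution} is a minimizer of \eqref{primal} on $\Pm$. Lebesgue measure on $\R^k$ is denoted by $\lambda^k$, and $\Delta_i^sF(x)=F(x+se_i)-F(x)$.

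{\bf Assumption I.} One of the following holds.
\begin{itemize}
\item[(P)] $\mu_{ij}=\mu_i\otimes\mu_j$, where $\mu_i$ has a density on $X_i$ that is locally bounded and locally bounded away from zero.
\item[(S)] The $X_i$ are bounded intervals, the $\mu_{ij}$ have densities of class $C^2$ on the closed rectangles, and some measure in $\Pm$ has a density lying between two positive constants.
\end{itemize}
Every continuous density is allowed in (P): take for $X_i$ the set where it is positive.

{\bf Assumption II.} $c\in C^2(\R^3)$. For some $p\ge0$ the one-dimensional marginals have finite moments of order $p$, and $c$ and its derivatives of order at most two are bounded by $C(1+|x|^p)$ on the convex hull of $X$.

Solutions then exist by the usual compactness argument. We call $c$ \emph{twisted} if $c\in C^3$ and $\partial_1\partial_2\partial_3c$ does not vanish on the convex hull of $X$.

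A \emph{dual solution} is a triple $f_{ij}\in L^1(\mu_{ij})$ such that \eqref{slack} holds $\lambda^3$-a.e. on $X$ and $\sum\int f_{ij}\,d\mu_{ij}$ equals the minimum of \eqref{primal}. We use the following results.

\begin{theorem}[\cite{GKZ,GKZ2}; see {\cite[Section 2]{GKZ2}}]\label{known}
\
\begin{enumerate}
\item Let $c$ be continuous and $|c|\le\sum c_{ij}(x_i,x_j)$ with continuous $c_{ij}\in L^1(\mu_{ij})$. Suppose that some measure in $\Pm$ lies between two positive multiples of a product measure. Then a dual solution exists. In particular, this is so under Assumptions I and II.
\item If $\mu_{ij}=\mu_i\otimes\mu_j$ and $c\ge0$ is bounded and continuous, there is a dual solution with $|f_{ij}|\le27\sup c$.
\item For Lebesgue projections on the unit cube and $c=x_1x_2x_3$ the only solution is the Sierpi\'nski plan, the image of $\lambda^2$ under $(x_1,x_2)\mapsto(x_1,x_2,x_1\oplus x_2)$.
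\end{enumerate}
\end{theorem}

In Sections 2--5 we fix an arbitrary dual solution and define $D$ by \eqref{slack}.

\begin{lemma}\label{sign}
If a finite measure $\eta$ on $X$ has absolutely continuous two-dimensional projections, then $D\ge0$ $\eta$-a.e. If $\pi$ is a solution, then $D=0$ $\pi$-a.e.
\end{lemma}

\begin{proof}
The $f_{ij}$ are locally Lebesgue integrable. For $\eta$-a.e. $x$, each $(x_i,x_j)$ is a Lebesgue point of $f_{ij}$. Then $D(x)$ is the limit of the averages of $D$ over small cubes, so $D(x)\ge0$. For a solution we also have $\int D\,d\pi=0$.
\end{proof}

A set is \emph{rectifiable} if it is contained in countably many Lipschitz graphs over arbitrary planes. Every finite measure splits uniquely as $\pi=\pi_r+\pi_f$, where $\pi_r$ is concentrated on a rectifiable set and $\pi_f$ vanishes on all rectifiable sets. For standard facts about measures and rectifiable sets we refer to \cite{AFP}.

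Finally, we introduce \emph{normal coordinates}: $u_i=\mu_i(X_i\cap(-\infty,x_i])$ in case (P), and $u_i=x_i$ in case (S). This change of variables is increasing and locally bi-Lipschitz. In case (P) it turns the marginals into Lebesgue measures. We keep the same letters for functions, sets and measures written in these coordinates, but $\partial_ic$ always means the derivative in $x_i$.

\section{Dual problem. Regularity.}

A solution may be very irregular. Nevertheless the cost of translating it is only quadratic.

\begin{lemma}\label{transl}
Let $\pi$ be a solution and let $K=K_1\times K_2\subset X_1\times X_2$ be a compact rectangle. In normal coordinates, for all sufficiently small $s,t\in\R$,
\[
\int_{K\times X_3}D(u+se_1+te_2)\,d\pi(u)\le C(s^2+t^2).
\]
The same holds for the other pairs of indices.
\end{lemma}

\begin{proof}
\emph{Case (S).} Take $\xi_i\in C_c^\infty(X_i)$ equal to $1$ on $K_i$. For small $s,t$ the map
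\[
\Phi(x)=\bigl(x_1+s\xi_1(x_1),\,x_2+t\xi_2(x_2),\,x_3\bigr)
\]
is a diffeomorphism of $X$ that acts on each coordinate separately. Let $\rho^{s,t}_{ij}$ be the density of the corresponding image of $\mu_{ij}$. Then
\[
G(s,t):=\int D\circ\Phi\,d\pi=\int c\circ\Phi\,d\pi-\sum_{i<j}\int f_{ij}\,\rho_{ij}^{s,t}\,d\lambda^2 .
\]
The densities are $C^2$ in $(s,t)$ with bounded derivatives, and $f_{ij}\in L^1(\lambda^2)$. So $G$ is of class $C^2$. By Lemma \ref{sign}, $D\circ\Phi\ge0$ $\pi$-a.e. and $G(0,0)=0$. Hence $G\le C(s^2+t^2)$, which implies the claim.

\emph{Case (P).} Let $\pi_a$ be the conditional measure of $\pi$ given $u_1=a$. For a.e. $a$ its marginals are $\mu_2$ and $\mu_3$. Put
\[
\Psi(a)=\int\partial_1c(a,\cdot)\,d\pi_a,\qquad
r(a,b)=\int\bigl[c(b,\cdot)-c(a,\cdot)\bigr]\,d(\pi_a-\pi_b).
\]
We may replace $c$ by $D$ in $r$. Indeed, $f_{23}$ cancels in the bracket, and the other two potentials have equal integrals against $\pi_a$ and $\pi_b$. By Lemma \ref{sign}, for a.e. $(a,b)$,
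\begin{equation}\label{swap}
r(a,b)=\int D(b,\cdot)\,d\pi_a+\int D(a,\cdot)\,d\pi_b\ge0 .
\end{equation}
Let $K_1'\subset X_1$ be a compact interval containing $K_1$ in its interior. On $K_1'$ the function $\Psi$ is bounded, and Taylor's formula gives
\begin{equation}\label{taylor}
r(a,b)=\bigl(x_1(b)-x_1(a)\bigr)\bigl(\Psi(a)-\Psi(b)\bigr)+O(|a-b|^2).
\end{equation}
Therefore $\Psi(b)-\Psi(a)\le C(b-a)$ for a.e. $a<b$ in $K_1'$. So $\Psi$ agrees a.e. on $K_1'$ with a function of bounded variation.

Cut $K'_1$ into consecutive intervals of length $|s|$ and a remainder. Group these intervals into adjacent pairs, starting with either the first or the second one. Let $R_1$ exchange the intervals of each pair by translation and fix all other points. (If $s=0$, let $R_1$ be the identity.) This is a measure-preserving involution, so by \eqref{taylor}
\[
\int\bigl[c(R_1u_1,u_2,u_3)-c(u)\bigr]\,d\pi=\frac12\int r(a,R_1a)\,da\le Cs^2 .
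\]
Define $R_2$ in the same way from $K_2$ and $t$, and let $R=(R_1,R_2,\mathrm{id})$. The image of $\pi$ under $R$ belongs to $\Pm$. Hence
\[
\int D\circ R\,d\pi=\int(c\circ R-c)\,d\pi\le C(s^2+t^2+|st|),
\]
where the last term comes from the mixed increment of $c$. Almost every point of $K$ is translated by $(s,t)$ under one of the four choices of $(R_1,R_2)$. Since $D\circ R\ge0$ $\pi$-a.e., it remains to add the four inequalities.
\end{proof}

\begin{theorem}\label{measure}
The distribution $m_{ij}=\partial_i\partial_jf_{ij}$ is a signed Radon measure on $X_i\times X_j$. After a change of the potentials on null sets, they are finite everywhere and have the following properties.
\begin{enumerate}
\item For every rectangle $[a,a']\times[b,b']\subset X_i\times X_j$,
\[
f_{ij}(a',b')-f_{ij}(a',b)-f_{ij}(a,b')+f_{ij}(a,b)=m_{ij}\bigl((a,a']\times(b,b']\bigr).
\]
\item There are Borel sets $X_i'\subset X_i$ of full measure such that $D\ge0$ at every point of $X'=X_1'\times X_2'\times X_3'$.
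\end{enumerate}
\end{theorem}

\begin{proof}
The operator $\Delta_1^t\Delta_2^t$ annihilates $f_{13}$ and $f_{23}$. Let $\pi$ be a solution. In normal coordinates, for $\pi$-a.e. $u\in K\times X_3$,
\[
|\Delta_1^t\Delta_2^tf_{12}(u_1,u_2)|\le|\Delta_1^t\Delta_2^tc(u)|+D(u+te_1)+D(u+te_2)+D(u+te_1+te_2).
\]
Integrate against $\pi$ and apply Lemma \ref{transl}. The left side depends only on $(u_1,u_2)$, and the density of $\mu_{12}$ is bounded below on $K$. So $t^{-2}\Delta_1^t\Delta_2^tf_{12}$ is bounded in $L^1(K)$ as $t\to0$. Its distributional limit, the mixed derivative of $f_{12}$ in normal coordinates, is therefore a Radon measure.

On each component of $X_1\times X_2$, let $M$ be the distribution function of this measure, based at some point. The mixed derivative of $f_{12}-M$ vanishes. Thus a.e.
\begin{equation}\label{repr}
f_{12}=M+g(u_1)+h(u_2)
\end{equation}
with finite, locally integrable $g,h$. This representation survives the return to the original coordinates, with the measure replaced by its image. We take \eqref{repr} as the pointwise definition of $f_{12}$, and treat the other potentials in the same way. This proves the first assertion and (1).

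Let $X_i'$ consist of the points $a$ that are Lebesgue points of all the functions of $x_i$ occurring in these representations, and such that the line $x_i=a$ is null for both measures $|m_{ij}|$, $j\neq i$. The functions $M$ are continuous at the points of $X_i'\times X_j'$. So at each $x\in X'$ the averages of $D$ over small cubes converge to $D(x)$, which gives (2).
\end{proof}

From now on we use these representatives.

\section{Primal problem. Structure of solutions.}

Let $\varphi_{ij}$ be a Borel density of the absolutely continuous part of $m_{ij}$. Let $A(x)$ be the symmetric $3\times3$ matrix with zero diagonal and entries
\[
A_{ij}(x)=\partial_i\partial_jc(x)-\varphi_{ij}(x_i,x_j),\qquad i<j .
\]
By the differentiation theorem for measures, all points $w$ of a Borel set of full measure in $X_i\times X_j$ satisfy
\[
\bigl|m_{ij}-\varphi_{ij}(w)\lambda^2\bigr|\bigl(B(w,\rho)\bigr)=o(\rho^2),\qquad\rho\to0 .
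\]
Let $S$ be the set of $x\in X'$ such that $D(x)=0$ and the three projections of $x$ lie in these sets. Every solution is concentrated on $S$. By Theorem \ref{measure}(1), for $x\in S$ and $v\to0$,
\begin{equation}\label{mixed}
\Delta_i^{v_i}\Delta_j^{v_j}f_{ij}(x_i,x_j)=\varphi_{ij}(x_i,x_j)\,v_iv_j+o(|v|^2).
\end{equation}
No pure second derivatives of the potentials will be needed.

\begin{lemma}\label{cone}
Let $x\in S$, and let $v$ be a limit of unit vectors $(y-x)/|y-x|$ with $y\in S$, $y\to x$. Then $v_i\,(A(x)v)_i\le0$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Take $i=1$ and put $w=y-x$. The points $(y_1,x_2,x_3)$ and $(x_1,y_2,y_3)$ belong to $X'$, so
\[
D(x)+D(y)-D(y_1,x_2,x_3)-D(x_1,y_2,y_3)\le0 .
\]
In this expression $f_{23}$ cancels, while $f_{12}$ and $f_{13}$ enter through their rectangular increments. By \eqref{mixed} and Taylor's formula for $c$, it equals $w_1(A_{12}w_2+A_{13}w_3)+o(|w|^2)$. Divide by $|w|^2$ and pass to the limit.
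\end{proof}

The following theorem is the main result of the paper.

\begin{theorem}\label{main}
The set $S_1=\{x\in S: A(x)\ne0\}$ is rectifiable. Every solution $\pi=\pi_r+\pi_f$ has the following properties.
\begin{enumerate}
\item For $\pi_f$-a.e. $x$ one has $\partial_i\partial_jc(x)=\varphi_{ij}(x_i,x_j)$ for all $i<j$.
\item The measure $\pi_r$ is concentrated on countably many $C^1$ surfaces. At $\pi_r$-a.e. $x$ the unit normal $n$ satisfies $n_1n_2n_3\ne0$, and there is $\kappa\ge0$ such that $A_{ij}(x)=\kappa\,n_in_j$ for all $i<j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x\in S_1$. The matrix $A(x)$ is nonzero and has zero trace. So $\langle A(x)e,e\rangle>0$ for some $e$ in a fixed countable dense subset of the sphere. By Lemma \ref{cone}, neither $e$ nor $-e$ is a limit direction of $S$ at $x$. Hence there is an integer $k$ such that
\[
|{\rm Pr}_{e^\perp}(y-x)|\ge|y-x|/k\qquad\text{for all }y\in S\text{ with }|y-x|<1/k .
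\]
A set of diameter less than $1/k$, all of whose points lie in $S$ and have the same pair $(e,k)$, is contained in a Lipschitz graph over $e^\perp$. Therefore $S_1$ is rectifiable. So $\pi_f(S_1)=0$, which is (1).

A rectifiable set is covered, up to an $\mathcal H^2$-null set, by countably many $C^1$ surfaces. An $\mathcal H^2$-null set has null projections, so it is $\pi$-null. Let $\Gamma$ be one of these surfaces. By the area formula, the subset of $\Gamma$ where $n_k=0$ has a null projection along $e_k$, so it is $\pi$-null as well. Moreover, $\mathcal H^2$-a.e., and hence $\pi$-a.e., point $x$ of $S\cap\Gamma$ is a density point of $S\cap\Gamma$ in $\Gamma$. At such a point every unit vector of $n^\perp$ is a limit direction of $S$.

By Lemma \ref{cone}, the linear forms $v_i$ and $(Av)_i$ have a nonpositive product on the plane $n^\perp$. The first of them is not identically zero there. Hence $(Av)_i=-\kappa_iv_i$ on $n^\perp$, with $\kappa_i\ge0$. The symmetric matrix $A+\mathrm{diag}(\kappa_1,\kappa_2,\kappa_3)$ thus annihilates $n^\perp$, so it equals $\kappa\,nn^{T}$. Its diagonal is nonnegative, so $\kappa\ge0$.
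\end{proof}

\begin{theorem}\label{graphs}
Let $c$ be twisted. There are a Borel function $T_0$ and $C^1$ functions $T_1,T_2,\dots$, defined on open subsets of the plane, with the following properties.
\begin{enumerate}
\item Every solution is concentrated on the union of the graphs $x_3=T_k(x_1,x_2)$, $k\ge0$.
\item The fractal part of every solution is concentrated on the graph of $T_0$. For $c=x_1x_2x_3$ one can take $T_0=\varphi_{12}$.
\item Two solutions with the same rectifiable part coincide. In particular, at most one solution is purely fractal.
\end{enumerate}
The same holds over the other two coordinate planes.
\end{theorem}

\begin{proof}
The function $\partial_1\partial_2c$ is strictly monotone in $x_3$ on the convex hull of $X_3$. So the equation $\partial_1\partial_2c(x_1,x_2,T_0)=\varphi_{12}(x_1,x_2)$ has at most one root there. It defines a Borel function, which we extend by zero to the points without a root. Its graph contains $S\setminus S_1$, and (2) follows.

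Cover $S_1$ by $C^1$ surfaces as above, and remove their points with $n_3=0$. What remains is a countable union of $C^1$ graphs. The uncovered part of $S_1$ has a null projection onto $X_1\times X_2$. This gives (1).

Finally, $\pi_f$ lies on the graph of $T_0$ and has the projection $\mu_{12}-{\rm Pr}_{12}\pi_r$. So it is determined by $\pi_r$.
\end{proof}

For the model cost, one monotone function of one variable can certify that a single graph is enough.

\begin{proposition}\label{criterion}
Assume (P) and let $c=x_1x_2x_3$. The conditional expectation $\Psi(x_1)=\mathbb E_\pi[x_2x_3\mid x_1]$ is the same for all solutions $\pi$, and it has a nonincreasing version. If $\Psi'=0$ a.e., then the solution is unique, and almost everywhere with respect to it
\[
x_3=\varphi_{12}(x_1,x_2),\qquad x_2=\varphi_{13}(x_1,x_3),\qquad x_1=\varphi_{23}(x_2,x_3).
\]
\end{proposition}

\begin{proof}
We use normal coordinates. For two solutions $\pi,\tilde\pi$, the computation leading to \eqref{swap} gives, for a.e. $(a,b)$,
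\[
\bigl(x_1(b)-x_1(a)\bigr)\bigl(\Psi(a)-\tilde\Psi(b)\bigr)=\int D(b,\cdot)\,d\pi_a+\int D(a,\cdot)\,d\tilde\pi_b\ge0 .
\]
The case $\tilde\pi=\pi$ shows that $\Psi$ is monotone. The general case then shows that $\Psi=\tilde\Psi$ a.e.

Suppose that $\Psi'=0$ a.e., and fix a compact rectangle $K\subset X_1\times X_2$. For each small $s$ the identity above holds with $b=a+s$ for a.e. $a\in K_1$. So along a sequence $s\downarrow0$ we have $\int D(a+s,\cdot)\,d\pi_a=o(s^2)$ for a.e. $a\in K_1$. Passing to a subsequence, we get $D(u+se_1)=o(s^2)$ for $\pi$-a.e. $u\in K\times X_3$.

Fix $\delta>0$. We have $D(u+se_1\pm\delta se_2)\ge0$ $\pi$-a.e. Using \eqref{mixed} with the appropriate sign, we obtain
\[
c_K\,\delta s^2|A_{12}|\le D(u+se_1)+D(u+\delta se_2)+D(u-\delta se_2)+o(s^2),
\]
where $c_K>0$ accounts for the change of coordinates. Fatou's lemma and Lemma \ref{transl} give $\int_{K\times X_3}|A_{12}|\,d\pi\le C\delta$, with $C$ independent of $\delta$. Thus $A_{12}=0$ $\pi$-a.e. By Theorem \ref{main}, then $A=0$ $\pi$-a.e. So every solution lies on the graph of $\varphi_{12}$, and this determines it.
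\end{proof}

For the Sierpi\'nski plan, $\Psi(x_1)=\frac14+\frac14\sum_{k\ge1}(-1)^{b_k}4^{-k}$, where $b_k$ are the binary digits of $x_1$. The range of this function is a null set, so its derivative vanishes a.e.

\section{Dimension}

The graph of a Borel function can have dimension $3$, so the next result is not contained in Theorem \ref{graphs}. The counting step is the argument of K\H ov\'ari, S\'os and Tur\'an \cite{KST}.

\begin{theorem}\label{dimension}
If $c$ is twisted, every solution is concentrated on a Borel set of Hausdorff dimension at most $5/2$.
\end{theorem}

\begin{proof}
Normal coordinates do not change dimensions. In these coordinates it suffices to consider one compact dyadic cube $B\subset X$ of side at most $1$. For large $k$ put $n=2^k$ and $t=1/n$. Cut $B$ into half-open dyadic cubes $I\times J\times L$ of side $t$. For $I=[a,a+t)$ define
\[
E_I(y,z)=\frac1t\int_a^{a+t/2}\Delta_1^{t/2}D(b,y,z)\,db .
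\]
If $u\in X'\cap B$ and $u_1\in I$, then
\[
|E_I(u_2,u_3)|\le\frac1t\int_{-t}^tD(u+se_1)\,ds .
\]
By Lemma \ref{transl}, the integral of the right side over $B$ against $\pi$ is at most $Ct^2$.

Call a cube $I\times J\times L$ \emph{good} if $|m_{12}|(I\times J)\le k^2t^2$, $|m_{13}|(I\times L)\le k^2t^2$, and $|E_I|\le k^2t^2$ at some point of $J\times L$. The measures $m_{ij}$ are locally finite, and the densities of the marginals are locally bounded. So by Chebyshev's inequality the other cubes have total $\pi$-measure at most $C/k^2$. By Theorem \ref{measure}(1), the oscillation of $E_I$ on $J\times L$ is at most
\[
Ct^2+|m_{12}|(I\times J)+|m_{13}|(I\times L).
\]
Hence $|E_I|\le Ck^2t^2$ on all of $J\times L$ if the cube is good.

On the other hand, the potentials cancel in the rectangular increments of $E_I$. Since $c$ is twisted,
\[
|E_I(y,z)-E_I(y',z)-E_I(y,z')+E_I(y',z')|\ge c_0\,t\,|y-y'|\,|z-z'|
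\]
with $c_0>0$. Fix $I$, and number the intervals $J$ and $L$ consecutively by $j$ and $l$. If the four cubes with indices in $\{j,j'\}\times\{l,l'\}$ are good, then
\[
(|j-j'|-1)_+\,(|l-l'|-1)_+\le Ck^2n .
\]
So for given $j\ne j'$ there are at most $Ck^2n/|j-j'|$ values of $l$ for which both $(j,l)$ and $(j',l)$ are good. Let $d_l$ be the number of good cubes with the given $I$ and $l$. Summing over $j,j'$ gives $\sum_ld_l^2\le Ck^3n^2$. By the Cauchy--Schwarz inequality, $\sum_ld_l\le Ck^{3/2}n^{3/2}$.

Thus there are at most $Ck^{3/2}n^{5/2}$ good cubes in $B$. By the Borel--Cantelli lemma, $\pi$-a.e. point of $B$ lies in a good cube for all large $k$. The set of such points has dimension at most $5/2$.
\end{proof}

\section{Main example}

\begin{theorem}\label{example}
Let $N\ge1$ be an integer and let $\eta>0$. There are probability measures $\mu_i$ on $\R$ whose densities are step functions, and a cost $c\in C^\infty(\R^3)$ with $|\partial_1\partial_2\partial_3c-1|<\eta$ everywhere, such that the following holds for $\mu_{ij}=\mu_i\otimes\mu_j$.
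\begin{enumerate}
\item Every solution gives mass at least $12/25$ to a finite union of plane triangles.
\item For each coordinate plane, no solution is concentrated on fewer than $N$ graphs over that plane.
\item If $N=1$, then $c=x_1x_2x_3$ and the solution is unique. It consists of uniform measures on $24$ triangles and of $13$ affine copies of the Sierpi\'nski plan.
\end{enumerate}
\end{theorem}

We start from a discrete problem with a half-integral solution, and then replace its points by short intervals. Half-integral vertices built on a connected graph with an odd cycle appear in the work of Linial and Luria \cite{LL}. The rigidity of measures on a plane is an observation from \cite{GKZ2}.

\subsection{A discrete problem.}

Take five \emph{vertices} on each axis, labelled $1,\dots,5$. A \emph{cell} is a pair of vertices on different axes. A \emph{block} is a triple with one vertex on each axis, and is written as the word of its labels. Let
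\begin{align*}
\Sigma&=\text{the $24$ permutations of }122,\ 123,\ 134,\ 144,\ 223,\ 344,\\
\Sigma_0&=\text{the $13$ permutations of }111,\ 155,\ 245,\ 335 .
\end{align*}
The other blocks are \emph{forbidden}. Two blocks of $\Sigma$ are \emph{adjacent} if they share a cell. The following facts are read off from the lists.
\begin{itemize}
\item Each cell lies either in exactly two blocks of $\Sigma$ and none of $\Sigma_0$, or in exactly one block of $\Sigma_0$ and none of $\Sigma$.
\item The blocks of $\Sigma$ that contain a given vertex with label at most $4$ form a cycle of length six.
\item The adjacency graph of $\Sigma$ is connected, and it contains the odd cycle $122$, $123$, $223$, $221$, $231$, $232$, $132$.
\item No block of $\Sigma$ contains the label $1$ twice.
\end{itemize}
(In fact $\Sigma$ is a triangulation of the Klein bottle.)

For each of the twelve vertices $\nu$ of $\Sigma$ choose signs $\sigma_{T,\nu}=\pm1$ that alternate along the cycle of blocks $T\in\Sigma$ containing $\nu$. Given positions $a_\nu\in\R$ of the vertices, put
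\[
a_T=\prod_{\nu\in T}a_\nu,\qquad
\cA_\nu=\sum_{T\in\Sigma,\ T\ni\nu}\sigma_{T,\nu}\prod_{\nu'\in T\setminus\{\nu\}}a_{\nu'} .
\]

\begin{lemma}\label{discrete}
For every $\eta'>0$ one can choose the signs, positions within $\eta'$ of $(-2,-1,0,1,3)$ on each axis, and numbers $F_e$ indexed by the cells, so that:
\begin{enumerate}
\item $a_T-\sum_{e\subset T}F_e$ is zero for $T\in\Sigma\cup\Sigma_0$ and positive for forbidden $T$;
\item $\cA_\nu<0$ for all vertices of $\Sigma$, and $|\cA_\nu|<\eta'$ for those with label $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
First use the positions $(-2,-1,0,1,3)$ themselves. On all three planes take
\[
F=\frac1{12}\begin{pmatrix}
-32&-9&6&-9&-60\\
-9&-6&3&-12&-12\\
6&3&-16&3&8\\
-9&-12&3&-6&-12\\
-60&-12&8&-12&-96
\end{pmatrix}.
\]
Then $12\,(a_T-\sum_{e\subset T} F_e)$ vanishes on $\Sigma\cup\Sigma_0$. Its values on the forbidden blocks are, up to permutations,
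\[
\begin{array}{lllll}
112:2&113:20&114:98&115:296&124:54\\
125:153&133:4&135:46&145:9&222:6\\
224:42&225:66&233:10&234:6&235:1\\
244:18&255:12&333:48&334:10&345:1\\
355:80&444:30&445:66&455:228&555:612 .
\end{array}
\]
Suppose that a function on $\Sigma\cup\Sigma_0$ has zero sum over the blocks containing each cell. Then it vanishes on $\Sigma_0$ and alternates on $\Sigma$, so it is zero because of the odd cycle. Hence the linear map $F\mapsto(\sum_{e\subset T}F_e)_{T\in\Sigma\cup\Sigma_0}$ is onto. Therefore (1) persists, with a slightly different $F$, under small changes of the positions.

The cycle around a vertex with label $1$ passes through the cells $22$, $23$, $43$, $44$, $34$, $32$. So $\cA_\nu=0$ for this vertex at the initial positions. Each $\cA_\nu$ is a nonzero polynomial in the positions, and thus a small generic change makes all of them nonzero. Finally, reverse the signs $\sigma_{T,\nu}$ at those $\nu$ where $\cA_\nu>0$.
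\end{proof}

\subsection{Marginals, cost, and the candidate.}

Fix the data of Lemma \ref{discrete} with a small $\eta'$, and let $\eps>0$ be small. The constants in $O(\cdot)$ may depend on these data and on $N$, but not on $\eps$ or on the plan. Put $\eps_\nu=\eps/|\cA_\nu|$ for labels at most $4$, and $\eps_\nu=\eps$ for label $5$. Replace the vertex $\nu$ by the set $I_\nu$ of points
\[
a_\nu+\eps_\nu u_\nu+d_\nu,\qquad |u_\nu|<1 .
\]
Here $d_\nu\in\{0,3\eps_\nu,\dots,3(N-1)\eps_\nu\}$ if the label is $1$, and $d_\nu=0$ otherwise. We regard $u_\nu$ and $d_\nu$ as functions on $I_\nu$. Let $\mu_i$ give each of the five sets $I_\nu$ on the $i$-th axis the mass $1/5$, spread uniformly. Cells and blocks now denote the corresponding products of sets. We multiply all plans by $25$, so that each cell has mass one.

On a block $T\in\Sigma$ define
\[
\xi_\nu=\sigma_{T,\nu}u_\nu,\qquad s=\sum_{\nu\in T}\xi_\nu-1,\qquad \ell_e=\xi_\nu+\xi_{\nu'}\quad\text{for }e=\{\nu,\nu'\}\subset T .
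\]
When we pass to the adjacent block through $e$, both signs change, so $\ell_e$ changes sign.

The set $\{s=0\}\subset T$ is a triangle, or $N$ parallel triangles if $T$ has a label $1$. Let $\pi^0_T$ be the uniform measure of mass $1/2$ on it. Its projection onto $e$ is the restriction of the prescribed marginal to $\{\ell_e>0\}$. So the two blocks containing $e$ together produce this marginal.

Next we define the cost. Let $\nu$ be the vertex with label $1$ on the $i$-th axis, and let $T=\{\nu,\nu',\nu''\}\in\Sigma$. Denote by $y',y''$ the two coordinates other than $x_i$. Put $\ell'=\xi_\nu+\xi_{\nu'}$ and $\ell''=\xi_\nu+\xi_{\nu''}$. We have $\xi_{\nu'}=\ell'-\xi_\nu$, $\xi_{\nu''}=\ell''-\xi_\nu$, and
\[
2\xi_{\nu'}\xi_{\nu''}=s^2-(\ell'-1)^2-(\ell''-1)^2+(\xi_\nu-1)^2 .
\]
Hence on $T$
\begin{equation}\label{yy}
y'y''=a_{\nu'}a_{\nu''}+\eps\,p_T(u_\nu)+\eps\bigl[q_T(\ell')+\tilde q_T(\ell'')+\gamma_Ts^2\bigr].
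\end{equation}
Here $p_T,q_T,\tilde q_T$ are quadratic polynomials with $q_T(0)=\tilde q_T(0)=0$. Their coefficients and the number $\gamma_T$ are $O(1)$. On $I_\nu$ set
\[
\Lambda_\nu=d_\nu\Bigl(\cA_\nu+\eps\sum_{T\in\Sigma,\ T\ni\nu}\sigma_{T,\nu}\,p_T(u_\nu)\Bigr).
\]
The gaps in $I_\nu$ have length $\eps_\nu$. Using cutoffs at this scale, extend $\Lambda_\nu$ to a smooth function on $\R$ that vanishes near the other four sets on its axis and satisfies
\[
\Lambda_\nu=O(\eps),\qquad|\Lambda_\nu'|\le C_0N|\cA_\nu|+O(\eps),
\]
where $C_0$ is an absolute constant. For $N=1$ we take $\Lambda_\nu=0$.

Let $T_\nu\in\Sigma$ be the block containing $\nu$ whose other two labels are $2$. Let $\chi\in C^\infty_c(\R^2)$ equal $1$ near $(-1,-1)$ and vanish near the other points of $\{-2,-1,0,1,3\}^2$; it is chosen before $\eta'$ and $\eps$. Define
\begin{equation}\label{cost}
c=x_1x_2x_3-\sum_{\nu\text{ with label }1}\sigma_{T_\nu,\nu}\,\Lambda_\nu(x_i)\,\chi(y',y'').
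\end{equation}
If $\eta'$ is small enough, and then $\eps$ is small enough, we have $|\partial_1\partial_2\partial_3c-1|<\eta$. Among all blocks, the term with index $\nu$ in \eqref{cost} is nonzero only on $T_\nu$.

For $T\in\Sigma_0$ let $\pi_T^0$ be a solution of the problem on $T$ with cost $c$ and uniform projections. For forbidden $T$ let $\pi_T^0=0$. Then $\pi^0=\sum_T\pi_T^0$ is feasible.

\subsection{Optimality.}

Let $\pi$ be any feasible plan, $\pi_T$ its restriction to $T$, and $\omega_T=\pi_T-\pi_T^0$. Put
\[
\beta=\sum_{T\text{ forbidden}}\pi(T),\qquad
\theta=\sum_{T\in\Sigma}\sum_{e\subset T}\int(\ell_e)_-\,d\pi_T,\qquad R=\beta+\theta .
\]
Since $\pi$ and $\pi^0$ have the same projections, every bounded function $q$ on a cell $e$ satisfies
\begin{equation}\label{cell}
\sum_{T\in\Sigma\cup\Sigma_0,\ T\supset e}\int q\,d\omega_T=O(\beta\sup|q|).
\end{equation}

\begin{lemma}\label{stab}
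Let $T\in\Sigma$.
\begin{enumerate}
\item If $q$ is a function on a cell $e\subset T$ and $|q|\le L|\ell_e|$, then $\int q\,d\omega_T=O(LR)$.
\item $\int s^2\,d\pi_T=O(R)$, and $\int P\,d\omega_T=O(R)$ for every polynomial $P$ in the $\xi_\nu$ of degree at most $3$ with coefficients $O(1)$.
\item There are numbers $M_\nu$, independent of $T$, such that $\int\xi_\nu\,d\omega_T=M_\nu+O(\beta)$ for $\nu\in T$, and $\theta=-6\sum_\nu M_\nu+O(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $\{\ell_e<0\}$ we have $\omega_T=\pi_T$, so this set contributes at most $L\theta$ in absolute value. On $\{\ell_e>0\}$ use \eqref{cell} to pass to the adjacent block, where $\ell_e$ has the opposite sign.

(2) For $0\le k\le3$ put $M^k_{T,\nu}=\int\xi_\nu^k\,d\omega_T$. If $T'$ is adjacent to $T$ and both contain $\nu$, then \eqref{cell} gives
\begin{equation}\label{m1}
M^k_{T',\nu}=-(-1)^kM^k_{T,\nu}+O(\beta).
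\end{equation}
For distinct $\nu,\nu'\in T$, part (1) with $q=\xi_\nu^k-(-\xi_{\nu'})^k$ gives
\begin{equation}\label{m2}
M^k_{T,\nu}=(-1)^kM^k_{T,\nu'}+O(R).
\end{equation}
If $k$ is odd, apply \eqref{m2} around the three vertices of $T$; this gives $M^k_{T,\nu}=O(R)$. If $k$ is even, then up to $O(R)$ the number $M^k_{T,\nu}$ does not depend on $\nu$ and changes sign between adjacent blocks. Since $\Sigma$ is connected and has an odd cycle, again $M^k_{T,\nu}=O(R)$.

A polynomial $P(\xi_\nu,\xi_{\nu'})$ differs from $P(\xi_\nu,-\xi_\nu)$ by a multiple of $\ell_e$. So by (1) the claim holds for polynomials in two of the variables. The function $s^2$ is a sum of such polynomials and vanishes $\pi_T^0$-a.e., whence $\int s^2\,d\pi_T=O(R)$. Finally, $\prod_{\nu\in T}\xi_\nu-s^3/6$ is also a sum of such polynomials, and $|s|^3\le4s^2$.

(3) The first assertion is \eqref{m1} with $k=1$. In the definition of $\theta$ we may replace $\pi_T$ by $\omega_T$. Write $(\ell_e)_-=(|\ell_e|-\ell_e)/2$. The function $|\ell_e|$ is the same for both blocks containing $e$, so it contributes $O(\beta)$ by \eqref{cell}. It remains to note that $\frac12\sum_{e\subset T}\ell_e=\sum_{\nu\in T}\xi_\nu$, and that each vertex of $\Sigma$ lies in six of its blocks.
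\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
We have
\[
\int c\,d(\pi-\pi^0)=\sum_T\int\Bigl(c-\sum_{e\subset T}F_e\Bigr)\,d\omega_T ,
\]
and $c=a_T+O(\eps)$ on every block. By Lemma \ref{discrete}, the forbidden blocks contribute at least $(\delta-C\eps)\beta$, where $\delta>0$ does not depend on $\eps$. On the other blocks the integrand is $c-a_T$.

Let $T\in\Sigma_0$. Apply Theorem \ref{known}(2) on $T$ to the nonnegative cost $c-a_T+C\eps$. It shows that $c-a_T$ is a sum of three functions on cells, each of size $O(\eps)$, and a remainder. By Lemma \ref{sign} the remainder is nonnegative $\pi_T$-a.e. and zero $\pi^0_T$-a.e. By \eqref{cell}, the block $T$ contributes at least $-C\eps\beta$.

For $T\in\Sigma$ we have
\[
x_1x_2x_3=\prod_{\nu\in T}(a_\nu+\eps_\nu u_\nu)+d_\nu\,y'y'' ,
\]
where the last term is present only if $T$ contains a vertex $\nu$ with label $1$. We first sum this last term over the six blocks around $\nu$, using \eqref{yy}. The part in square brackets contributes $O(\eps^2R)$, by Lemma \ref{stab}(1) and (2) and because $d_\nu=O(\eps)$. The rest is a function of $x_i$ alone. By \eqref{cell}, any such function $g$ satisfies
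\[
\int g\,d\omega_T=\sigma_{T,\nu}\,\sigma_{T_\nu,\nu}\int g\,d\omega_{T_\nu}+O(\beta\sup|g|).
\]
So the rest contributes $\sigma_{T_\nu,\nu}\int\Lambda_\nu\,d\omega_{T_\nu}+O(\eps\beta)$. This integral is cancelled exactly by the correction in \eqref{cost}.

Now expand $\prod_{\nu\in T}(a_\nu+\eps_\nu u_\nu)-a_T$ and sum over $\Sigma$. By Lemma \ref{stab}(2), the terms of order two and three contribute $O(\eps^2R)$. By Lemma \ref{stab}(3), the linear terms contribute
\[
\sum_\nu\eps_\nu\cA_\nu M_\nu+O(\eps\beta)=-\eps\sum_\nu M_\nu+O(\eps\beta)=\frac{\eps\theta}6+O(\eps\beta).
\]
Altogether,
\[
\int c\,d(\pi-\pi^0)\ge(\delta-C\eps)\,\beta+\Bigl(\frac\eps6-C\eps^2\Bigr)\theta .
\]
For small $\eps$ it follows that $\pi^0$ is a solution, and that every solution has $\beta=\theta=0$.

Let $\pi$ be a solution and $T\in\Sigma$. By Lemma \ref{stab}(2), $\pi_T$ is concentrated on $\{s=0\}$. Since $\beta=\theta=0$, its projection onto each cell of $T$ agrees with that of $\pi^0_T$. Choose a cell containing the label $1$ if $T$ has this label, and any cell otherwise. The projection onto this cell is injective on $\{s=0\}$, so $\pi_T=\pi_T^0$. This proves (1).

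On $T_\nu$ the solution is spread equally over $N$ triangles, which differ by translations along the axis of $\nu$. So on a set of positive measure its conditional measures on the lines parallel to this axis have $N$ atoms. This proves (2).

Finally, let $N=1$ and $T\in\Sigma_0$. Then $\pi_T$ solves the problem on $T$ with uniform projections. An increasing affine change of each variable reduces this problem to the one in Theorem \ref{known}(3), since terms depending on at most two variables do not affect the minimizers. This proves (3).
\end{proof}

\section{Concluding remarks}

A measure in $\Pm$ gives no mass to sets of dimension less than $2$. The rectifiable part of a solution has dimension exactly $2$, and so does the Sierpi\'nski plan. We have not been able to close the gap left by Theorem \ref{dimension}.

\begin{question}
Is every solution for a twisted cost concentrated on a set of Hausdorff dimension $2$?
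\end{question}

Theorem \ref{example} shows that a rich set of feasible measures does not force a solution to be purely fractal. It does not exclude a weaker reading of Open Problem 1 of \cite{GKZ2}.

\begin{question}
Can the fractal part vanish for a twisted cost and product marginals? Can the rectifiable part be nonzero for such a cost if each $\mu_i$ has a positive density on an interval?
\end{question}

Theorem \ref{graphs} reduces the uniqueness question of \cite{GKZ} to the rectifiable parts, and Proposition \ref{criterion} settles it when $\Psi$ is singular. The general case remains open. Also, our examples with several graphs use a perturbed cost.

\begin{question}
Is the solution unique for a twisted cost and product marginals as in (P)? Can more than one graph be needed for such marginals and the cost $x_1x_2x_3$ itself?
\end{question}

\end{document}
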